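\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Hn}{\mathbf{H}^n}
\newcommand{\Hbar}{\overline{\mathbf{H}}{}^n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lone}{\mathrm{L}^1}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dvol}{dvol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Trp}{Trp}

\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{mcor}[mthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\numberwithin{equation}{section}

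\begin{document}

\title[Integrable ME-rigidity via Stokes' theorem]{Integrable measure
equivalence rigidity of hyperbolic lattices via Stokes' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bader, Furman and Sauer that describes
the finitely generated groups which are $\Lone$-measure equivalent to a lattice
in $\Isom(\Hn)$, $n\ge3$, or to a cocompact lattice in $\Isom(\mathbf H^2)$.
Using the theorems of Stokes and Fubini, we show that the maps of $\Hn$ defined
by an integrable self-coupling preserve, on average, the signed volume of every
compact simplex. This identity yields both the existence of a boundary map and
its rigidity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

\subsection{Introduction}
Two countable groups are \emph{measure equivalent}, in the sense of
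Gromov~\cite{Gromov}, if they have commuting actions on a measure space with
fundamental domains of finite measure. Building on Zimmer's cocycle
superrigidity, Furman~\cite{Furman} showed that a group measure equivalent to a
lattice in a simple Lie group of higher rank is, up to finite groups, such a
lattice itself. Bader, Furman and Sauer obtained the analogous statement for
real hyperbolic lattices under an integrability hypothesis. The purpose of this
paper is to give a simpler proof of their theorem.

\begin{mthm}[Bader--Furman--Sauer~\cite{BFS}]\label{T:A}
Let $G=\Isom(\Hn)$, $n\ge2$, and let $\Gamma<G$ be a lattice, cocompact if
$n=2$. A finitely generated group $\Lambda$ is $\Lone$-measure equivalent to
$\Gamma$ if and only if there is a homomorphism $\Lambda\to G$ whose kernel is
finite and whose image is a lattice, cocompact if $n=2$.
\end{mthm}

The proof in~\cite{BFS} is a cocycle version of the Gromov--Thurston proof of
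Mostow rigidity~\cite[Chapter~6]{Thurston}. An Euler number is attached to a
self-coupling by induction in bounded cohomology. Its maximality is imported
from a second paper~\cite{BFS2}, on Sobolev homology and efficient subdivision
in hyperbolic groups. It is then expressed through the Furstenberg boundary map
by means of measure homology, a differentiation lemma and a general position
lemma. Moraschini and Savini~\cite{MS} later extended this invariant to other
cocycles, and Savini~\cite{Savini} studied a variant based on natural maps. For
the maximality of integrable self-couplings, \cite{MS} refers back
to~\cite{BFS}, and we know of no proof that avoids~\cite{BFS2}.

We keep the outline of~\cite{BFS}: pass to a self-coupling, and show that
regular ideal simplices are preserved. The steps are carried out differently.
\begin{enumerate}
\item The homological part, including everything needed from~\cite{BFS2}, is
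replaced by a direct computation with compact simplices
(Theorem~\ref{T:volume}).
\item No boundary map is needed as an input. The volume identity forces the
maps of $\Hn$ given by the coupling to converge in measure at every boundary
point (Proposition~\ref{P:boundary}).
\item A counting argument shows that $\Lambda$ acts properly on triples of
boundary points (Proposition~\ref{P:rep}). For $n=2$ this replaces the
cross-ratio estimates of~\cite{BFS} and the use of locally compact subgroups of
$\Homeo(S^1)$.
\end{enumerate}
Apart from standard facts on hyperbolic geometry and lattices, we quote two
theorems, both of which are also used in~\cite{BFS}. They are the description
of simplices of maximal volume and, for $n=2$, the convergence group theorem.
No result of~\cite{BFS} or~\cite{BFS2} is used.

Several of our tools are borrowed. The passage from a self-coupling to a
representation is Furman's~\cite{Furman}. Averaging a simplex over $G$ is
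Thurston's smearing. Cancelling coboundaries by a reflection is an idea of
Bucher, which we take from Bucher--Burger--Iozzi~\cite{BBI}; versions of our
volume identity for ideal simplices and boundary maps appear
in~\cite{BFS,BBI,MS}. The formula in Lemma~\ref{L:smooth} is the classical one
that turns Alexander--Spanier cochains into forms (see, e.g.,~\cite{CM}). That
one should look for a chain map whose norm is linear in the diameter, and
compare it to the identity by coning, is the insight of~\cite{BFS2}. We also
use the mass transport principle (see~\cite{BLPS}). Smaller debts are recorded
where they occur.

\subsection{Basic notions}

\subsubsection{\textbf{Integrable couplings}}
Let $\Gamma$ and $\Lambda$ be finitely generated groups with word metrics. A
\emph{$(\Gamma,\Lambda)$-coupling} is a non-zero standard $\sigma$-finite
measure space $(\Omega,m)$ with a measure-preserving action of
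$\Gamma\times\Lambda$, such that $\Lambda$ has a fundamental domain $X$ and
$\Gamma$ has a fundamental domain $Y$, both of finite measure. Invariant null
sets are discarded without mention. Define $u_\omega\colon\Gamma\to\Lambda$ and
$u'_\omega\colon\Lambda\to\Gamma$ by
\[
 \gamma^{-1}\omega\in u_\omega(\gamma)X,\qquad
 \lambda^{-1}\omega\in u'_\omega(\lambda)Y .
\]
With the groups acting on themselves from the left, we have
\[
 u_{(\gamma,\lambda)\omega}=\lambda\circ u_\omega\circ\gamma^{-1},\qquad
 u'_{(\gamma,\lambda)\omega}=\gamma\circ u'_\omega\circ\lambda^{-1}.
\]
The coupling is \emph{integrable} if $X$ and $Y$ can be chosen so that
$\int_X|u_\omega(\gamma)|\,dm$ and $\int_Y|u'_\omega(\lambda)|\,dm$ are finite
for all $\gamma$ and $\lambda$; we then always make such a choice. Up to taking
inverses, $u|_X$ and $u'|_Y$ are the usual cocycles, so this is the definition
of~\cite{BFS}. Groups with an integrable coupling are \emph{$\Lone$-measure
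equivalent}. Since $\Gamma$ preserves the measure on $\Omega/\Lambda\cong X$,
the triangle inequality gives a constant $C$ with
\begin{equation}\label{e:lip}
 \int_X d\bigl(u_\omega(\gamma),u_\omega(\gamma')\bigr)\,dm\le
 C\,d(\gamma,\gamma')\qquad(\gamma,\gamma'\in\Gamma).
\end{equation}

\subsubsection{\textbf{Simplices}}
Throughout, $G=\Isom(\Hn)$ with $n\ge2$, and $\eps\colon G\to\{\pm1\}$ is the
orientation character, with kernel $G^0$. We fix $o\in\Hn$, and write
$B=\partial\Hn$ and $\Hbar=\Hn\cup B$. A \emph{$k$-simplex} is an ordered
$(k+1)$-tuple $\tau$ of points of $\Hbar$. It is \emph{compact} if its vertices
lie in $\Hn$ and \emph{ideal} if they lie in $B$. Maps are applied to simplices
vertex by vertex. We write $[\tau]$ for the oriented geodesic simplex spanned
by $\tau$. If $\tau$ is compact, we parametrize $[\tau]$ by barycentric
coordinates in the hyperboloid model, so that Stokes' theorem applies.

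For an $n$-simplex, $\vol(\tau)=\int_{[\tau]}\dvol$ is the \emph{signed}
volume. On compact simplices it is a \emph{cocycle}: $\delta\vol=0$, where
$\delta c(\tau)=c(\partial\tau)$ is the alternating sum over the facets. The
function $\vol$ is continuous at every non-degenerate simplex of
$\Hbar$~\cite[Theorem~11.4.2]{Ratcliffe}. A non-degenerate simplex is
\emph{regular} if all permutations of its vertices are induced by isometries.
The group $G$ is simply transitive on regular ideal $n$-simplices, and for
$n=2$ these are all the triples of distinct points of $B$.

\begin{theorem}[Haagerup--Munkholm~\cite{HM}]\label{T:HM}
For $k\ge2$ the volumes of geodesic $k$-simplices have a finite maximum $v_k$,
which is attained exactly at the regular ideal simplices.
\end{theorem}

\subsubsection{\textbf{Tautening maps}}
Put $\calG=G$ if $n\ge3$, and $\calG=\Homeo(B)$ if $n=2$. In both cases $\calG$
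is a closed subgroup of $\Homeo(B)$ containing $G$. We use the terminology
of~\cite{BFS}.

\begin{definition}
Let $\Gamma<G$ be a lattice. A \emph{tautening map} of a
$(\Gamma,\Gamma)$-coupling $\Sigma$ is a measurable map
$\Phi\colon\Sigma\to\calG$ with
$\Phi((\gamma_1,\gamma_2)z)=\gamma_1\Phi(z)\gamma_2^{-1}$ a.e., for all
$\gamma_1,\gamma_2\in\Gamma$.
\end{definition}

\subsection{Statement of the main results}
Theorem~\ref{T:A} will be deduced from the following statement.

\begin{mthm}\label{T:B}
Let $\Gamma<G^0$ be a torsion-free cocompact lattice. Every integrable
$(\Gamma,\Gamma)$-coupling has a tautening map, which is unique up to null
sets.
\end{mthm}

It also gives the cocycle form of Mostow rigidity proved in~\cite{BFS}.
Couplings of $G$ with itself are recalled in Subsection~\ref{s:corC}.

\begin{mcor}\label{C:C}
Every integrable $(G,G)$-coupling admits an essentially unique measurable
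$G\times G$-equivariant map to $\calG$.
\end{mcor}

We do not revisit the complements to Theorem~\ref{T:A} that are derived
in~\cite{BFS} with the help of Ratner's theorem.

\subsection{Organization of the paper}
Section~\ref{s:rep} explains how tautening maps produce representations.
Section~\ref{s:volume} proves the volume identity, and Section~\ref{s:boundary}
derives the boundary map from it. The main results are assembled in
Section~\ref{s:proofs}. Appendix~\ref{s:app} contains the general facts on
integrable couplings that we need.

\section{From tautening maps to representations}\label{s:rep}

In Sections~\ref{s:rep}--\ref{s:boundary}, $\Gamma<G^0$ is a torsion-free
cocompact lattice.

\subsection{Two consequences of north--south dynamics}
Each $\gamma\ne e$ in $\Gamma$ has an attracting and a repelling fixed point
$\gamma^+,\gamma^-\in B$, and the pairs $(\gamma^+,\gamma^-)$ are dense in
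$B\times B$. Call the interior of the boundary at infinity of a half-space a
\emph{cap}. Then any cap is moved into any other by some element of $\Gamma$.
The next two lemmas play the roles of the minimality lemma and of the strong
ICC property in~\cite{BFS}.

\begin{lemma}\label{L:closed}
Let $\Gamma$ act on a finite measure space $Z$, preserving the measure, and let
$C$ be a measurable equivariant map from $Z$ to the non-empty closed subsets of
$B$. Then $C=B$ a.e.
\end{lemma}

\begin{proof}
For a cap $U$ let $Z_U=\{C\cap U=\emptyset\}$. These sets decrease as $U$
grows, and $\gamma Z_U=Z_{\gamma U}$, so they all have the same measure. Hence
$Z_U=Z_{U'}$ modulo null sets if $U\subset U'$. The same then holds if $U$
meets $U'$, and so for all $U,U'$, as $B$ is connected. Finitely many caps
cover $B$ and $C\ne\emptyset$, so every $Z_U$ is null. Now let $U$ run through
a countable base.
\end{proof}

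\begin{lemma}\label{L:unique}
Any two tautening maps $\Phi,\Phi'$ of a $(\Gamma,\Gamma)$-coupling agree a.e.
\end{lemma}

\begin{proof}
The map $J=\Phi'\Phi^{-1}$ descends to the quotient by the second copy of
$\Gamma$, which has finite measure, and its distribution is invariant under
conjugation by $\Gamma$. Fix $\gamma\neq e$. By Poincar\'e recurrence, almost
every $J$ is the limit of $\gamma^kJ\gamma^{-k}$ along some sequence
$k\to+\infty$. If $J\gamma^-\ne\gamma^-$, then
$\gamma^kJ\gamma^{-k}\xi\to\gamma^+$ for all $\xi\ne\gamma^+$, which
contradicts the injectivity of $J$. So $J$ almost surely fixes all the points
$\gamma^-$, and these are dense.
\end{proof}

\subsection{The representation and its properness}
Let $\Trp$ be the space of triples of distinct points of $B$. The action of $G$
on $\Trp$ is transitive and proper.

\begin{proposition}\label{P:rep}
Let $\Omega$ be a $(\Gamma,\Lambda)$-coupling, and suppose that the
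$(\Gamma,\Gamma)$-coupling $(\Omega\times\Omega)/\Lambda$ has a tautening map
$\Phi$. Then there are a homomorphism $\rho\colon\Lambda\to\calG$ and a
measurable map $\Psi\colon\Omega\to\calG$ with
\[
 \Psi((\gamma,\lambda)\omega)=\gamma\,\Psi(\omega)\,\rho(\lambda)^{-1}.
\]
The resulting action of $\Lambda$ on $\Trp$ is properly discontinuous. In
particular, $\ker\rho$ is finite and $\rho(\Lambda)$ is discrete.
\end{proposition}

\begin{proof}
View $\Phi$ as a $\Lambda$-invariant map on $\Omega^2$. Divide $\Omega^3$ by the
diagonal action of $\Lambda$ and by the action of $\Gamma$ on the middle
coordinate. The quotient is a coupling of the two outer copies of $\Gamma$,
with fundamental domains $X\times Y\times Y$ and $Y\times Y\times X$. Both
$\Phi(\omega_1,\omega_2)\Phi(\omega_2,\omega_3)$ and $\Phi(\omega_1,\omega_3)$
are tautening maps for it, so they agree a.e. For a generic $\omega_3$, the map
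$\Psi=\Phi(\,\cdot\,,\omega_3)$ therefore satisfies
\[
 \Psi(\gamma\omega)=\gamma\Psi(\omega),\qquad
 \Phi(\omega_1,\omega_2)=\Psi(\omega_1)\Psi(\omega_2)^{-1}\qquad\text{a.e.}
\]
The $\Lambda$-invariance of $\Phi$ now says that
$\Psi(\lambda\omega)^{-1}\Psi(\omega)$ is a.e.\ equal to a constant
$\rho(\lambda)$. It follows that $\rho$ is a homomorphism.

Normalize $m(Y)=1$, and let $K\subset\Trp$ be compact. Choose a compact set
$K'\subset\Trp$ so large that
$Y_0=\{\omega\in Y:\Psi(\omega)K\subset K'\}$ has measure at least $2/3$. The
set $S=\{\gamma\in\Gamma:\gamma K'\cap K'\ne\emptyset\}$ is finite. Suppose
that $t$ and $\rho(\lambda)t$ both lie in $K$. The images of $Y_0$ and
$\lambda Y_0$ in $\Omega/\Gamma$ overlap in measure at least $1/3$. So for a
set of $\omega\in Y_0$ of measure at least $1/3$ we have
$\lambda\omega=\gamma\omega'$ with $\gamma\in\Gamma$ and $\omega'\in Y_0$. Then
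$\Psi(\omega)t=\gamma\Psi(\omega')\rho(\lambda)t$, whence $\gamma\in S$. Thus
\[
 m(\lambda Y\cap SY)\ge1/3 .
\]
Up to sets of arbitrarily small measure, $Y$ and $SY$ lie in finitely many
$\Lambda$-translates of $X$. So this inequality holds for only finitely many
$\lambda$.
\end{proof}

\section{The volume identity}\label{s:volume}

In this section all simplices are compact.

\begin{setup}\label{setup}
The following notation is in force here and in Section~\ref{s:boundary}.
\begin{itemize}
\item[--] $(\Sigma,m)$ is an integrable $(\Gamma,\Gamma)$-coupling. A function
on $\Sigma$ is called \emph{invariant} if it is $\Gamma\times\Gamma$-invariant.
\item[--] $\pi\colon\Hn\to\Gamma$ is an equivariant Borel map with bounded
fibres. For $z\in\Sigma$ we define maps of $\Hn$ by $F_z(p)=u_z(\pi(p))o$ and
$F'_z(p)=u'_z(\pi(p))o$. Thus
\[
 F_{(\gamma_1,\gamma_2)z}=\gamma_2F_z\gamma_1^{-1},\qquad
 F'_{(\gamma_1,\gamma_2)z}=\gamma_1F'_z\gamma_2^{-1}.
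\]
\item[--] Haar measure on $G$ is normalized so that $g\mapsto go$ takes it to
Riemannian measure. The set $\Delta=\{g:\pi(go)=e\}$ is a relatively compact
fundamental domain for $\Gamma$ acting on $G$ from the left.
\item[--] $P$ and $P'$ are the quotients of $\Sigma\times G$ by the actions
\[
 (z,g)\mapsto((\gamma_1,\gamma_2)z,\gamma_1g)\quad\text{and}\quad
 (z,h)\mapsto((\gamma_1,\gamma_2)z,\gamma_2h)
\]
of $\Gamma\times\Gamma$. They have finite measure, and right translations by
$G$ preserve it. We write $\E$ and $\E'$ for the integrals over $P$ and $P'$,
and scale $m$ so that $\E[1]=1$.
\end{itemize}
\end{setup}

\begin{theorem}\label{T:volume}
There is an invariant measurable function $s\colon\Sigma\to\{\pm1\}$ such that,
for every compact $n$-simplex $\sigma$,
\[
 \E\bigl[s(z)\,\eps(g)\,\vol(F_zg\sigma)\bigr]=\vol(\sigma).
\]
\end{theorem}

In outline, $F$ has a degree, the degrees of $F$ and $F'$ are at most $1$ in
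absolute value, and their product is $1$. We use three simple principles.

\smallskip\noindent\textbf{(I) Integrability.}
\emph{For every simplex $\tau$ we have $\E[\diam F_zg\tau]<\infty$.} Indeed, $P$
is represented by $X\times\Delta$, and $\pi(g\tau)$ takes finitely many values
for $g\in\Delta$, so~\eqref{e:lip} applies.

\smallskip\noindent\textbf{(R) Reflection.}
\emph{Let $\tau$ be an $(n-1)$-simplex. If an integrable function $\beta$ on
$P$, $P'$ or $G$ depends on $g$ only through $g\tau$, then $\eps(g)\beta$ has
integral zero.} Indeed, some reflection $r$ fixes the $n$ vertices of $\tau$,
and the substitution $g\mapsto gr$ changes the sign of the integrand.

\smallskip\noindent\textbf{(M) Mass transport.}
\emph{Let $f\ge0$ be a measurable function on $\Sigma\times G\times\Hn$ that is
invariant under $(z,g,q)\mapsto((\gamma_1,\gamma_2)z,\gamma_1g,\gamma_2q)$. Then}
\[
 \E\Bigl[\int_{\Hn}f(z,g,q)\,dq\Bigr]=\E'\Bigl[\int_Gf(z,g,ho)\,dg\Bigr].
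\]
Indeed, each side is the integral of $f(z,g,ho)$ over a fundamental domain in
$\Sigma\times G\times G$. The identity extends to signed $f$ when the integrals
converge absolutely.

\subsection{Smoothing a bounded cocycle}

\begin{lemma}\label{L:smooth}
There is a constant $C=C(n)$ such that every bounded Borel cocycle
$c\colon(\Hn)^{n+1}\to\R$ can be written as
\[
 c(\tau)=\int_{[\tau]}w_c\,\dvol+\delta b_c(\tau),
\]
where $w_c$ is a function on $\Hn$, $b_c$ is a function on $(n-1)$-simplices, and
\[
 |w_c|\le C\|c\|_\infty,\qquad |b_c(\tau)|\le C\|c\|_\infty(1+\diam\tau).
\]
The values $w_c(p)$ and $b_c(\tau)$ are integrals of $c$ against signed
measures that depend only on $p$ and $\tau$, in a measurable way. Moreover,
$w_{c\circ g}=w_c\circ g$ and $b_{c\circ g}=b_c\circ g$ for $g\in G^0$.
\end{lemma}

\begin{proof}
Let $M_k$ be the space of finite signed measures on $(\Hn)^{k+1}$, with the
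total variation norm and the usual boundary operator $\partial$. We identify a
simplex with its Dirac measure. Choose a smooth bump function $\kappa_y(p)\ge0$
that depends only on $d(p,y)$, vanishes for $d(p,y)\ge1$, and satisfies
$\int\kappa_y(p)\,dy=1$. For a $k$-simplex $\tau$, $k\le n$, let
$S\tau\in M_k$ be the measure with density
\[
 (y_0,\dots,y_k)\longmapsto\int_{[\tau]}
 \kappa_{y_0}\,d\kappa_{y_1}\wedge\dots\wedge d\kappa_{y_k}.
\]
Integrating out $y_i$ gives zero for $i\ge1$, because $\int d\kappa_y\,dy=0$.
Integrating out $y_0$ gives
$\int_{[\tau]}d\kappa_{y_1}\wedge\dots\wedge d\kappa_{y_k}$, which by Stokes'
theorem is the density of $S\partial\tau$. So $\partial S=S\partial$. The norm
of $S\tau$ is at most a constant times the $k$-volume of $[\tau]$. That volume
is $\diam\tau$ for $k=1$ and is bounded for $k\ne1$. Hence
$\|S\tau\|\le C(1+\diam\tau)$.

For $\tau=(p_0,\dots,p_k)$ define $T\tau\in M_{k+1}$ inductively, starting from
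$T=0$ in degree $-1$, by
\[
 T\tau=\delta_{p_0}\otimes(\tau-S\tau-T\partial\tau).
\]
By induction the bracket is a cycle, of total mass zero if $k=0$, and it is the
boundary of its cone $T\tau$. Thus $\partial T+T\partial=\mathrm{id}-S$, and
$\|T\tau\|\le C(1+\diam\tau)$ with a new constant. Both $S$ and $T$ commute
with $G$. Since $c$ vanishes on boundaries,
$c(\tau)=c(S\tau)+c(T\partial\tau)$. So we may take $b_c=c\circ T$ and
\[
 w_c\,\dvol=\int c(y_0,\dots,y_n)\,
 \kappa_{y_0}\,d\kappa_{y_1}\wedge\dots\wedge d\kappa_{y_n}\;dy_0\cdots dy_n.
 \qedhere
\]
\end{proof}

We apply the lemma to the cocycles $\vol\circ F_z$ and $\vol\circ F'_z$, which
are bounded by $v_n$, and call the results $w_z,b_z$ and $w'_z,b'_z$. By
equivariance, $w_z(gp)$ and $b_z(g\tau)$ are functions on $P$, while $w'_z(hp)$
and $b'_z(h\tau)$ are functions on $P'$.

\begin{lemma}\label{L:average}
Let $\theta$ be an invariant function with $\E|\theta|<\infty$. For every
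$n$-simplex $\sigma$,
\[
 \E\bigl[\theta(z)\eps(g)\vol(F_zg\sigma)\bigr]
 =\E\bigl[\theta(z)w_z(go)\bigr]\cdot\vol(\sigma),
\]
and $\bigl|\E[\theta(z)w_z(go)]\bigr|\le\E|\theta|$. The same holds for $F'$,
$w'$ and $\E'$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:smooth},
\[
 \eps(g)\vol(F_zg\sigma)=\int_{[\sigma]}w_z(gp)\,\dvol(p)
 +\eps(g)\,\delta b_z(g\sigma).
\]
Multiply by $\theta$ and apply $\E$. The last term disappears by~(R), and
$\E[\theta(z)w_z(gp)]$ is independent of $p$ by right invariance. This proves
the formula. Its left side is at most $v_n\E|\theta|$ in absolute value, so
letting $\vol(\sigma)\to v_n$ gives the bound.
\end{proof}

\subsection{The degree}

\begin{lemma}\label{L:degree}
Fix an $n$-simplex $\sigma$. There is an invariant function $D$ with
$\E'|D|<\infty$ such that
\[
 \E\Bigl[\eps(g)\int_{[F_zg\sigma]}y_z\,\dvol\Bigr]
 =\E'\bigl[D(z)\,y_z(ho)\bigr]
\]
for every bounded measurable function $y_z(q)$ on $\Sigma\times\Hn$ with
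$y_{(\gamma_1,\gamma_2)z}(\gamma_2q)=y_z(q)$.
\end{lemma}

\begin{proof}
Let $\chi_\tau$ be the indicator function of $[\tau]$, multiplied by the sign
of $\vol(\tau)$, and put
\[
 D_z(q)=\int_G\eps(g)\,\chi_{F_zg\sigma}(q)\,dg .
\]
By~(M) this converges absolutely a.e., $\E'|D_z(ho)|\le v_n$, and the asserted
formula holds with $D_z(ho)$ in place of $D(z)$. Also
$D_{(\gamma_1,\gamma_2)z}(\gamma_2q)=D_z(q)$. It remains to see that $D_z$ is
essentially constant for a.e.\ $z$.

Let $\tau$ be $\sigma$ or one of its facets, and let $\mu_{z,g}$ be the volume
measure on $[F_zg\tau]$ in the dimension of $\tau$. Its total mass has finite
expectation: it is bounded, unless $\tau$ is an edge, in which case (I)
applies. Apply~(M) to the $\mu_{z,g}$-measure of the unit ball about $q$. We
find that, for a.e.\ $z$, the measure $\int_G\mu_{z,g}\,dg$ is finite on almost
every unit ball, and so on every compact set.

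For such $z$ the function $D_z$ is locally integrable. Moreover, for every
compactly supported smooth $(n-1)$-form $\alpha$, all integrals in
\[
 \int_{\Hn}D_z\,d\alpha
 =\int_G\eps(g)\int_{[F_zg\sigma]}d\alpha\;dg
 =\sum_{i=0}^n(-1)^i\int_G\eps(g)\int_{[F_zg\sigma_i]}\alpha\;dg
\]
converge absolutely; here the $\sigma_i$ are the facets of $\sigma$. Each
summand vanishes by~(R). So the distributional derivative of $D_z$ is zero.
\end{proof}

\subsection{Proof of Theorem~\ref{T:volume}}
Fix $\sigma$ with $\vol(\sigma)>0$, and let $D$ be as in Lemma~\ref{L:degree}.
We compute the average volume of $F'_zF_zg\sigma$ in two ways.

First, the composite $A_z=F'_zF_z$ satisfies
$A_{(\gamma_1,\gamma_2)z}=\gamma_1A_z\gamma_1^{-1}$. The prism formula gives
$\vol(A_z\tau)-\vol(\tau)=\delta\beta_z(\tau)$ with the bounded cochain
\[
 \beta_z(p_0,\dots,p_{n-1})=\sum_{i=0}^{n-1}(-1)^i
 \vol(p_0,\dots,p_i,A_zp_i,\dots,A_zp_{n-1}).
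\]
Hence, by~(R),
\[
 \E\bigl[\eps(g)\vol(F'_zF_zg\sigma)\bigr]
 =\E\bigl[\eps(g)\vol(g\sigma)\bigr]=\vol(\sigma).
\]
Second, Lemma~\ref{L:smooth} for $\vol\circ F'_z$, evaluated at the simplex
$F_zg\sigma$, reads
\[
 \vol(F'_zF_zg\sigma)=\int_{[F_zg\sigma]}w'_z\,\dvol
 +\sum_{i=0}^n(-1)^i\,b'_z(F_zg\sigma_i).
\]
The terms $b'_z(F_zg\sigma_i)$ are functions on $P$. They are integrable by~(I)
and the linear bound on $b'_z$; this is the essential use of integrability. So
(R) removes them, and Lemmas~\ref{L:degree} and~\ref{L:average} yield
\[
 \vol(\sigma)=\E'\bigl[D(z)\,w'_z(ho)\bigr]\le\E'|D| .
\]
Choose an invariant $s\colon\Sigma\to\{\pm1\}$ with $sD=|D|$. By
Lemma~\ref{L:degree} with $y_z\equiv s(z)$, and by Lemma~\ref{L:average},
\[
 \E'|D|=\E\bigl[s(z)\eps(g)\vol(F_zg\sigma)\bigr]
 =\E\bigl[s(z)w_z(go)\bigr]\cdot\vol(\sigma)\le\vol(\sigma).
\]
Therefore $\E[s(z)w_z(go)]=1$. Lemma~\ref{L:average} with $\theta=s$ now gives
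the identity for every compact $n$-simplex.\qed

\section{Boundary values}\label{s:boundary}

\subsection{Simplices of almost maximal volume}
We give $\Hbar$ the Euclidean metric of the ball model. Part~(1) of the next
lemma is well known; compare~\cite{FFM}.

\begin{lemma}\label{L:almost}
Let $\tau_j$ be compact $n$-simplices with $\vol(\tau_j)\to v\in\{\pm v_n\}$.
\begin{enumerate}
\item Along a subsequence there are $g_j\in G^0$ such that $g_j\tau_j$
converges to a regular ideal simplex of signed volume $v$.
\item If the first vertex of $\tau_j$ is independent of $j$, then the other
vertices approach $B$, and the Euclidean distances between them tend to zero.
\item If $\tau_j$ converges to an ideal simplex $\tau$ with distinct vertices,
then $\tau$ is regular and $\vol(\tau)=v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A simplex of inradius $r$ is covered by the one-sided normal tubes of
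height $r$ over its facets. For $n\ge3$ its volume is thus at most
$(n+1)v_{n-1}\int_0^r\cosh^{n-1}t\,dt$. For $n=2$, coning the sides to the
incentre bounds its area by $6\arcsin(\tanh r)$. So the inradii of the $\tau_j$
stay away from zero, and we can choose $g_j$ so that all $[g_j\tau_j]$, for
large $j$, contain one fixed ball. A limit point of $g_j\tau_j$ is then
non-degenerate and has signed volume $v$ by continuity. Apply
Theorem~\ref{T:HM}.

It suffices to prove (2) and (3) along subsequences as in~(1). There, the edge
lengths of $\tau_j$ tend to infinity and the angles between its edges tend to
zero, which gives~(2). In~(3), the incentre of the triangle on the first three
vertices converges in $\Hn$, both for $\tau_j$ and for $g_j\tau_j$. So the $g_j$
have a limit point $g\in G^0$, and $g\tau$ is regular of signed volume $v$.
\end{proof}

\subsection{The boundary map}
Choose a probability measure in the measure class of $\Sigma\times G$.
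Convergence in measure makes the space of measurable maps
$\Sigma\times G\to\Hbar$, modulo null sets, a complete metric space. This
convergence can be tested by a.e.\ convergent subsequences, so it is preserved
by right translations by $G$.

The signed volume never exceeds $v_n$ in absolute value. Hence
Theorem~\ref{T:volume} has the following consequence. If $\sigma_j$ are compact
simplices with $\vol(\sigma_j)\to v\in\{\pm v_n\}$, then along a subsequence
\begin{equation}\label{e:max}
 \vol(F_zg\sigma_j)\longrightarrow s(z)\eps(g)\,v
 \qquad\text{for a.e.\ }(z,g).
\end{equation}
Fix a countable dense set $Q\subset B$.

\begin{proposition}\label{P:boundary}
For every $\xi\in B$ the maps $(z,g)\mapsto F_z(gp)$ converge in measure, as
$p\to\xi$, to a map $\phi_\xi\colon\Sigma\times G\to B$. Moreover:
\begin{enumerate}
\item $\xi\mapsto\phi_\xi$ is continuous in measure, and for $k\in G$ and
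$\gamma_1,\gamma_2\in\Gamma$ we have a.e.
\[
 \phi_{k\xi}(z,g)=\phi_\xi(z,gk),\qquad
 \phi_\xi((\gamma_1,\gamma_2)z,\gamma_1g)=\gamma_2\phi_\xi(z,g).
\]
\item The set $\{\phi_\xi(z,g):\xi\in Q\}$ is dense in $B$ for a.e.\ $(z,g)$.
\item If $\xi\ne\eta$, then $\phi_\xi\ne\phi_\eta$ a.e.
\item If $(\xi_0,\dots,\xi_n)$ is a regular ideal simplex, then so is
$(\phi_{\xi_0},\dots,\phi_{\xi_n})$ a.e., and the two orientations differ by
the sign $s(z)\eps(g)$.
\end{enumerate}
\end{proposition}

\begin{proof}
There are simplices of volume arbitrarily close to $v_n$ whose second vertex is
ideal and whose other vertices lie in $\Hn$. As $G^0$ is transitive on
$\Hn\times B$, they can be taken of the form $(o,\xi,q)$ with
$q\in(\Hn)^{n-1}$. Let $p_j\to\xi$ and $p'_j\to\xi$. By continuity of $\vol$,
after passing to subsequences we find $q_j\in(\Hn)^{n-1}$ with
\[
 \vol(o,p_j,q_j)\to v_n,\qquad \vol(o,p'_j,q_j)\to v_n .
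\]
Apply~\eqref{e:max} and Lemma~\ref{L:almost}(2) to both sequences; the fixed
vertex is $F_z(go)$. Along a subsequence and for a.e.\ $(z,g)$, the points
$F_z(gp_j)$ and $F_z(gp'_j)$ approach $B$, and both are asymptotic to the image
under $F_zg$ of the first entry of $q_j$. So the distance between them tends to
zero. By the Cauchy criterion the limit $\phi_\xi$ exists, and it takes values
in $B$.

(1) The identities pass to the limit from the corresponding ones for $F_z(gp)$.
Continuity holds because the limit exists at every point of $B$, with no
restriction on the way $p$ approaches it.

(2) Let $C(z,g)$ be the closure of this set. By continuity,
$\phi_\xi\in C$ a.e.\ for each $\xi\in B$. So, up to null sets, $C$ does not
depend on the choice of $Q$. Replacing $Q$ by $kQ$ shows that $C(z,gk)=C(z,g)$
a.e., and by Fubini's theorem $C$ depends only on $z$. It satisfies
$C((\gamma_1,\gamma_2)z)=\gamma_2C(z)$. Apply Lemma~\ref{L:closed} to the
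quotient of $\Sigma$ by the first copy of $\Gamma$.

(3) This is a form of Mautner's argument. For $\xi\neq\eta$ regard
$N(\xi,\eta)=\{\phi_\xi=\phi_\eta\}$ as a subset of $P$. Then
$N(k\xi,k\eta)=N(\xi,\eta)k^{-1}$. Since $G$ is transitive on $\Trp$, the
measure of the symmetric difference
$N(\xi,\eta)\,\triangle\,N(\xi,\zeta)$ is the same for all
$(\xi,\eta,\zeta)\in\Trp$. Take $\zeta=k\eta$, where $k$ fixes $\xi$ but not
$\eta$, and let $k\to e$. Translation is continuous in $\Lone(P)$, so this
measure is zero. As $N(\xi,\eta)=N(\eta,\xi)$, all these sets agree modulo null
sets. On their common value $C$ is a single point, so they are null by~(2).

(4) Choose compact simplices $\sigma_j\to(\xi_0,\dots,\xi_n)$. Along a
subsequence, \eqref{e:max} holds and
$F_zg\sigma_j\to(\phi_{\xi_0},\dots,\phi_{\xi_n})$ a.e. The limit has distinct
vertices by~(3), so Lemma~\ref{L:almost}(3) applies.
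\end{proof}

\section{Proofs of the main results}\label{s:proofs}

\subsection{Proof of Theorem~\ref{T:B}}
Uniqueness is Lemma~\ref{L:unique}. For existence we adopt Setup~\ref{setup},
and look for a measurable map $A\colon\Sigma\times G\to\calG$ such that
\begin{equation}\label{e:A}
 \phi_\xi(z,g)=A(z,g)\,\xi\quad\text{a.e., for each }\xi\in B.
\end{equation}
Both sides are continuous in measure as functions of $\xi$, so it is enough to
have~\eqref{e:A} for a dense set of $\xi$.

Let $n=2$. By Proposition~\ref{P:boundary}, for a.e.\ $(z,g)$ the map
$\xi\mapsto\phi_\xi(z,g)$ on $Q$ is injective, has dense image, and either
preserves or reverses the cyclic order. So it extends to a unique homeomorphism
$A(z,g)$ of the circle. This depends measurably on $(z,g)$, since its values on
$Q$ do.

Let $n\ge3$. Here we follow Gromov and Thurston. Fix a regular ideal simplex
$\eta=(\eta_0,\dots,\eta_n)$, and define $A(z,g)\in G$ by
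$A\eta_i=\phi_{\eta_i}$ for all $i$. Each facet of a regular ideal simplex can
be completed to a regular ideal simplex by exactly two points, which are
exchanged by the reflection in that facet. (Put a vertex of the facet at
infinity; the remaining vertices then form a regular Euclidean simplex.) By
parts (3) and~(4) of Proposition~\ref{P:boundary}, if~\eqref{e:A} holds at the
vertices of a regular ideal simplex, then it holds at the vertices of its
reflections in its facets. So it holds on the set
$V=R\{\eta_0,\dots,\eta_n\}$, where $R$ is the group generated by the
reflections in the facets of $\eta$.

To see that $V$ is dense, let $K\subset\Hn$ be its closed convex hull, which is
$R$-invariant. Fix an interior point $x$ of $[\eta]$. Given $p\in\Hn$, let
$p_*$ be a point of $\overline{Rp}$ nearest to $x$. Then $p_*\in[\eta]$, for
otherwise the reflection in some facet would bring it closer to $x$. Hence
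$d(p,K)=d(p_*,K)=0$. So $K=\Hn$, and $V$ meets every cap.

This proves~\eqref{e:A} for all $n\ge2$. An element of $\calG$ is determined by
its values on $Q$, so Proposition~\ref{P:boundary}(1) gives a.e.
\[
 A(z,gk)=A(z,g)k,\qquad A((\gamma_1,\gamma_2)z,\gamma_1g)=\gamma_2A(z,g).
\]
By the first identity and Fubini's theorem, $\Phi(z)=gA(z,g)^{-1}$ is
essentially independent of $g$. By the second, $\Phi$ is a tautening map.\qed

\subsection{Proof of Theorem~\ref{T:A}}
By Appendix~\ref{s:app}, $\Lone$-measure equivalence is transitive, and all
groups that map with finite kernel onto a lattice in $G$ (cocompact if $n=2$)
are $\Lone$-measure equivalent to one another. This proves the ``if'' part. It
also allows us to assume that $\Gamma$ is a torsion-free cocompact lattice in
$G^0$; such lattices exist by~\cite{Borel}.

Let $\Omega$ be an integrable $(\Gamma,\Lambda)$-coupling. Then
$(\Omega\times\Omega)/\Lambda$ is integrable by Lemma~\ref{L:compose}.
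Theorem~\ref{T:B} and Proposition~\ref{P:rep} provide
$\rho\colon\Lambda\to\calG$, with finite kernel and discrete image, and
$\Psi\colon\Omega\to\calG$.

\smallskip\noindent\emph{The case $n\ge3$.}
The map $\Psi$ induces a $\Gamma$-equivariant map
$\Omega/\Lambda\to G/\rho(\Lambda)$. Pushing forward the measure gives a finite
$\Gamma$-invariant measure $\nu$ on $G/\rho(\Lambda)$. Then
$\int_{G/\Gamma}g_*\nu\,dg$ is finite, non-zero and $G$-invariant, so
$\rho(\Lambda)$ is a lattice.

\smallskip\noindent\emph{The case $n=2$.}
We use the convergence group theorem.

\begin{theorem}[Tukia~\cite{Tukia}, Gabai~\cite{Gabai},
Casson--Jungreis~\cite{CJ}]
A subgroup of $\Homeo(S^1)$ that acts properly discontinuously on the space of
triples of distinct points is conjugate to a discrete subgroup of
$\Isom(\mathbf H^2)$.
\end{theorem}

After conjugating $\rho$ and multiplying $\Psi$ on the right accordingly, we
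have $\rho(\Lambda)<G$. So far we have shown that
\begin{itemize}
\item[$(*)$] every finitely generated group that is $\Lone$-measure equivalent
to $\Gamma$ maps with finite kernel onto a discrete subgroup of $G$.
\end{itemize}
Suppose that $\rho(\Lambda)$ is not cocompact. By Selberg's lemma it has a
subgroup of finite index that is the fundamental group of a non-compact
surface, and hence is free, of some finite rank $k$.

If $k\le1$, then $\rho(\Lambda)$ has a finite orbit $O\subset B$, and the map
$\omega\mapsto\Psi(\omega)O$ on $\Omega/\Lambda$ contradicts
Lemma~\ref{L:closed}. If $k\ge2$, we use a discrete variant of an argument
of~\cite{BFS}. The group $\rho(\Lambda)$ is commensurable with the virtually
free group $L=A_4*\mathbb Z$, where $A_4$ is the alternating group. So $L$ is
$\Lone$-measure equivalent to $\Gamma$, by Lemmas~\ref{L:compose}
and~\ref{L:finite}. As $L$ has no non-trivial finite normal subgroup, $(*)$
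embeds it in $G$. This is impossible, because the finite subgroups of
$\Isom(\mathbf H^2)$ are cyclic or dihedral.\qed

\subsection{Proof of Corollary~\ref{C:C}}\label{s:corC}
A $(G,G)$-coupling is a standard measure space $W$ with a measure-preserving
action of $G\times G$ which, as a space for either factor, is isomorphic to the
product of $G$ with a finite measure space. In coordinates $W\cong G\times X$
for the second factor, the first acts by
$g(h,x)=(h\,\alpha(g,x)^{-1},g.x)$ for a cocycle $\alpha$. Integrability means
that such coordinates can be chosen with
$\int_Xd(o,\alpha(g,x)o)\,dx<\infty$ for a.e.\ $g$, and likewise with the two
factors exchanged. By the cocycle identity the integral is then finite for
every $g$.

Let $\Gamma<G^0$ be a torsion-free cocompact lattice, and $\Delta\subset G$ a
relatively compact fundamental domain for it. The fundamental domain
$\Delta\times X$ and its counterpart show that $W$ is an integrable
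$(\Gamma,\Gamma)$-coupling. Let $\Phi$ be its tautening map. For
$k=(k_1,k_2)\in G^2$ and $f\in\calG$ write $k\cdot f=k_1fk_2^{-1}$. The maps
\[
 (w,k\Gamma^2)\mapsto\Phi(w)\qquad\text{and}\qquad
 (w,k\Gamma^2)\mapsto k\cdot\Phi(k^{-1}w)
\]
are both tautening maps of the $(\Gamma,\Gamma)$-coupling
$W\times G^2/\Gamma^2$, with the diagonal action. By Lemma~\ref{L:unique} they
agree a.e. So the $k$ with $\Phi\circ k=k\cdot\Phi$ a.e.\ form a conull
subgroup of $G^2$, which must be all of $G^2$. Uniqueness follows from
Lemma~\ref{L:unique}.\qed

\appendix
\section{Integrable couplings}\label{s:app}

The facts in this appendix are known. We include the proofs for completeness.

\begin{lemma}\label{L:compose}
If $\Omega_1$ is an integrable $(\Gamma,\Lambda)$-coupling and $\Omega_2$ is an
integrable $(\Lambda,\Theta)$-coupling, then
$(\Omega_1\times\Omega_2)/\Lambda$ is an integrable $(\Gamma,\Theta)$-coupling.
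\end{lemma}

\begin{proof}
Let $X_1\subset\Omega_1$ and $X_2\subset\Omega_2$ be the chosen fundamental
domains for $\Lambda$ and $\Theta$. Then $X_1\times X_2$ represents a
fundamental domain for $\Theta$ in the quotient, and the associated map
$\Gamma\to\Theta$ is $u_{x_2}\circ u_{x_1}$. By~\eqref{e:lip},
\[
 \int_{X_1}\int_{X_2}\bigl|u_{x_2}(u_{x_1}(\gamma))\bigr|\,dx_2\,dx_1
 \le C\int_{X_1}|u_{x_1}(\gamma)|\,dx_1<\infty .
\]
The other direction is symmetric.
\end{proof}

\begin{lemma}\label{L:finite}
If a homomorphism $j\colon\Lambda\to\Theta$ of finitely generated groups has
finite kernel and image of finite index, then $\Lambda$ and $\Theta$ are
$\Lone$-measure equivalent.
\end{lemma}

\begin{proof}
Let $Z$ be a free probability measure-preserving $\Lambda$-space. On
$\Theta\times Z$ let $(\lambda,\theta)(x,t)=(j(\lambda)x\theta^{-1},\lambda t)$.
The set $\{e\}\times Z$ is a fundamental domain for $\Theta$. One for $\Lambda$
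is $S\times Z_0$, where $S$ represents $j(\Lambda)\backslash\Theta$ and $Z_0$
is a fundamental domain for $\ker j$. Every set of the form
$(\text{finite set})\times Z$ is covered by finitely many translates of either
domain. So each function $u_\omega(\lambda)$ or $u'_\omega(\theta)$ takes
finitely many values on the relevant domain.
\end{proof}

\begin{lemma}[Shalom~\cite{Shalom}]\label{L:lattices}
Any two lattices $\Gamma,\Gamma'<G$, both cocompact if $n=2$, are
$\Lone$-measure equivalent.
\end{lemma}

\begin{proof}
There is a $\Gamma$-invariant family of open horoballs with disjoint closures,
falling into finitely many orbits, such that $\Gamma$ acts cocompactly on their
complement $N$~\cite{GR}. The family is empty if $\Gamma$ is cocompact. By the
\v Svarc--Milnor lemma, $\Gamma$ is finitely generated and quasi-isometric to
$N$ with its path metric.

Let $t(p)=d(p,N)$, and let $r\colon\Hn\to N$ push each horoball onto its
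boundary along the geodesics issuing from its centre. The map $r$ is
equivariant, and at $p$ it stretches lengths by at most $e^{t(p)}$. Choose a
compact $K\subset N$ with $\Gamma K=N$, and an equivariant Borel map
$a\colon G\to\Gamma$ with $r(go)\in a(g)K$. For $k\in G$, apply $r$ to the
geodesic from $go$ to $gko$. This gives a constant $C_k$ with
\[
 d\bigl(a(g),a(gk)\bigr)\le C_k\,e^{t(go)}\qquad(g\in G).
\]
The cross-section of a cusp at depth $t$ has volume proportional to
$e^{-(n-1)t}$. So $e^{t(go)}$ is integrable on $\Gamma\backslash G$ when
$n\ge3$, and trivially so when $\Gamma$ is cocompact. Hence the fundamental
domain $Y=a^{-1}(e)$ satisfies $\int_Y|a(gk)|\,dg<\infty$ for every $k\in G$.
The same applies to $\Gamma'$ acting from the right. Therefore $G$, with the
action $g\mapsto\gamma g\gamma'^{-1}$, is an integrable
$(\Gamma,\Gamma')$-coupling.
\end{proof}

\end{document}
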